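# Independent topological amplitudes of heavy hadron decays to all orders in flavor symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which topological amplitudes of a heavy hadron decay are linearly independent, for any number of final mesons and at every order of flavor symmetry breaking. The flavor indices are placed in a row and the quark lines are drawn as arcs. The diagrams that avoid one crossing pattern form a basis, and a single determinant identity reduces all the others to it. The rule holds for a general weak Hamiltonian under $SU(N)$ and for the Standard Model charm and charmless bottom Hamiltonians. It includes strange-quark and isospin breaking, octet mesons and baryons. The basis at each order extends the basis at the previous order, and its size is given by a closed formula. For Standard Model decays of a heavy meson into $n$ nonets, the strange-quark mass produces new topologies up to order $n+1$ and no further. As an example, we list the $11+29+18+3$ independent topologies of the $D\to PV$ decays at $\lambda_b=0$.

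## I. Introduction

Non-leptonic decays of charm and bottom hadrons are often analyzed with topological diagrams. Each diagram carries an unknown hadronic parameter, which is fitted to data. The diagrams are linearly correlated, so a fit is well defined only after an independent and complete subset has been chosen [1–3].

Wang, Jia and Yu [1] identified topologies with contractions of flavor indices and counted them by permutations. They explained the one correlation among the 14 topologies of $D\to PP$ through properties of the $\overline 6$ representation of $SU(3)$, and found nine independent topologies in the Standard Model (SM). They also described how topologies split under symmetry breaking, but did not determine which of the split topologies are independent.

Other work treats this question one decay mode at a time. First-order breaking in two-body $D$ decays was analyzed in Refs. [4, 5], and correlations among baryon diagrams in Ref. [6]. Recent programs automate the computation [7, 8]. In particular, CRAFTS [8] finds a minimal basis for a given mode from the ranks of coefficient matrices, through first order in the breaking. Results to all orders are available for $U$-spin sum rules [9]. To our knowledge, no rule is known that selects independent $SU(3)$ topologies at arbitrary multiplicity and order.

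The goal of this work is to give such a rule. Its main form is Result 3 in Sec. IV. One difficulty is that the SM Hamiltonian and the quark mass matrix are special tensors. Contractions that are independent for general tensors become dependent at the physical values, and different orders of breaking mix. We show that these effects all come from a few short quark lines, which can be placed so that they never enter the crossing rule.

We build on known mathematics. When all upper indices stand to the left of all lower ones, our Result 1 is the basis of Sturmfels and of Baik and Rains [10], which Erickson and Hunziker drew with arcs [11]. Our extension to an arbitrary order of the indices uses Stembridge's tableaux [12] and an insertion procedure developed for matchings [13]. The passage to the physical Hamiltonian uses a theorem of Conca and Welker [14].

The paper is organized as follows. Section II gives the model-independent analysis in the symmetry limit. Section III treats the SM Hamiltonian, and Sec. IV the symmetry breaking. Section V is a summary. Octet mesons and baryons are included in Appendix A, and Appendix B contains the $SU(3)$ decompositions used in the examples.

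## II. Model-independent analysis

### A. Topological amplitude

As in Ref. [1], a topology is a complete contraction of flavor indices. Topologies are called independent if these contractions are linearly independent as functions of the external flavor states. In a multibody decay each final hadron has its own momentum, and the hadronic parameters are functions of the momenta and spins.

We group the indices into *legs*. An upper leg of degree $d$ stands for $d$ symmetrized upper indices. Such tensors are spanned by products $x^{i_1}\cdots x^{i_d}$, so we may represent the leg by a vector $x\in\mathbb C^N$. A lower leg is represented in the same way by a covector $y$. The basic objects are the following.

- A heavy meson $D_i$ is one lower leg.
- A nonet $P^i_j$ is an upper leg $P^\uparrow$ and a lower leg $P^\downarrow$.
- A general Hamiltonian $H^{ij}_k$ is two upper legs and one lower leg.
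- A sextet or decuplet baryon is one leg of degree two or three.

A quark *line* joins an upper leg to a lower leg and has the value
$$\langle xy\rangle=x^iy_i. \tag{1}$$
A *diagram* is a collection of lines, with $d$ of them ending on each leg of degree $d$. Its value is the product of its lines. The numbers of upper and lower indices are equal, so every $SU(N)$ invariant is a $GL(N)$ invariant. By the first fundamental theorem of invariant theory [15], the diagrams span these invariants.

Now place the legs in a row, in any order. A line has a left end $l$ and a right end $r$. It is *right-moving* if its upper leg is at $l$, and *left-moving* otherwise. Two lines *cross* if $l<l'<r<r'$. We call a set of lines a *bundle* if

(i) every left end lies strictly to the left of every right end, and

(ii) any two lines of the same direction cross.

The ends of a bundle lie on distinct legs, and any two crossing lines form a bundle. A diagram is *admissible* if it contains no bundle of $N+1$ lines.

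### B. Linear correlation of topologies

**Result 1.** *For any $N$ and any row of legs, the admissible diagrams form a basis of the invariants. Every other diagram reduces to an integer combination of them by repeated use of*
$$\det\big[\langle x_ay_b\rangle\big]_{a,b=1}^{N+1}=0. \tag{2}$$

We derive the reduction here and the independence in the next subsection. Assign to a diagram the weight
$$\Big(\sum_{\rm lines}(r-l),\ \sum_{\rm lines} l\,r\Big), \tag{3}$$
and compare weights by the first entry, then by the second. The weight has the following property.

**(W)** *Reconnecting the ends of a bundle in any other way makes the diagram lighter.*

Let $L$ and $R$ be the sets of left and right ends of the bundle. By (i), any pairing of these points has total length at most $\sum_R r-\sum_L l$. Equality holds only if every line joins $L$ to $R$. In that case the upper legs of $L$ are joined to the lower legs of $R$, and the lower legs of $L$ to the upper legs of $R$. By the rearrangement inequality, $\sum lr$ is strictly largest when both sets are joined in increasing order. This is condition (ii), and (W) follows.

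Equation (2) holds because $N+1$ vectors in $\mathbb C^N$ are dependent. If a diagram contains a bundle of $N+1$ lines, apply Eq. (2) to its ends. The diagram becomes a signed sum of reconnected diagrams, all lighter by (W). There are finitely many diagrams, so the process stops at admissible ones.

For a heavy meson decaying into $n$ nonets there are $n+2$ lines. A correlation therefore exists exactly when $n+2>N$. For $D\to PV$ with $N=3$, exactly one of the 24 diagrams is a bundle. For $D\to PP$, in the notation of Ref. [1], Eq. (2) says that all amplitudes are unchanged by the simultaneous shifts
$$\begin{aligned}
\delta(T,C,E,A,T^{ES},T^{AS})&=z\,(-1,1,1,-1,-1,1),\\
\delta(T^{LP},T^{LC},T^{QP},T^{QC})&=z\,(1,-1,-1,1),\\
\delta(T^{LA},T^{LS},T^{QA},T^{QS})&=\tfrac z2\,(-1,1,1,-1).
\end{aligned} \tag{4}$$
This is the correlation found there in the $\overline 6$ sector.

### C. $SU(N)$ irreducible amplitudes

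It remains to show that the number of admissible diagrams equals the number of singlets in the product of the legs. We use three standard properties of Schensted insertion [16]:

- The number of rows of the tableau of a word is the length of its longest strictly decreasing subsequence.
- Inserting a weakly increasing word adds a horizontal strip. Conversely, reverse bumping of a horizontal strip returns a unique weakly increasing word.
- Deleting the largest letters commutes with insertion.

Consider a gap between neighboring legs. List the right-moving lines that pass over it by increasing $l$, and for equal $l$ by decreasing $r$. Record the letter $-r$ for each line, and let $\alpha$ be the shape of the tableau of this word. A strictly decreasing subsequence is a set of mutually crossing lines. Hence the number of rows $\ell(\alpha)$ is the largest size of such a set. Define $\beta$ in the same way for the left-moving lines. Since the lines of a bundle pass over a common gap, a diagram is admissible exactly when
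$$\ell(\alpha)+\ell(\beta)\le N\quad\text{at every gap}. \tag{5}$$

Now move across an upper leg of degree $d$ at position $g$. The right-moving lines that start there append a weakly increasing word, which adds a horizontal strip to $\alpha$. The left-moving lines that end there carry the largest letter, $-g$. Deleting them removes a horizontal strip from $\beta$. The two strips have $d$ boxes in total. At a lower leg the roles of $\alpha$ and $\beta$ are exchanged.

These steps can be reversed from the shapes alone. Going from right to left, we fill each removed strip with $-g$ and reverse-bump each added strip. The letters that come out are the right ends of the lines starting at $g$. Diagrams thus correspond one-to-one to such sequences of pairs $(\alpha,\beta)$ that begin and end with empty shapes.

When Eq. (5) holds, the pair is a highest weight of $U(N)$,
$$\lambda=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1).$$
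The step across an upper leg is then equivalent to
$$\lambda'_1\ge\lambda_1\ge\lambda'_2\ge\dots\ge\lambda'_N\ge\lambda_N,\qquad \textstyle\sum_i\lambda'_i=\sum_i\lambda_i+d, \tag{6}$$
because these inequalities hold exactly when they hold separately for the positive and the negative parts. Equation (6) is the Pieri rule for multiplying by the $d$-th symmetric power. A lower leg gives the dual rule. The admissible diagrams therefore count the singlets. Since they also span the invariants, Result 1 follows.

## III. Topologies in the Standard Model

### A. Weak Hamiltonian as fixed legs

Let $u=(1,0,0)$ and $s=(0,0,1)$ be upper legs. Let $\bar u$ and $\bar s$ be lower legs with the same components. For charm decays, define an upper leg $q=(0,V_{cd}^*,V_{cs}^*)$ and a lower leg $w=(0,V_{ud},V_{us})$. The tree and penguin tensors of Ref. [1] are
$$(H^{(0)})^{ij}_k=u^iq^jw_k,\qquad (H^{(1)})^{ij}_k=\langle qw\rangle\,\delta^i_k\,u^j, \tag{7}$$
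where $\langle qw\rangle=\lambda_d+\lambda_s=-\lambda_b$ and $\lambda_j=V_{cj}^*V_{uj}$. Every penguin-operator-induced topology is thus a multiple of a tree-operator-induced topology containing the line $qw$. This remains true with any number of symmetry-breaking insertions.

The four products $q^jw_k$ enter the amplitudes separately. The Cabibbo-favored and doubly suppressed terms are distinguished by strangeness. The $\lambda_d$ and $\lambda_s$ terms are distinguished by the $CP$-conjugate decays, since $\lambda_d/\lambda_s$ is not real. We may therefore let $q$ and $w$ range over the whole $d$–$s$ plane.

We also consider the common approximation $\lambda_b=0$. There we keep the fixed values $q=(0,-\sin\theta_C,\cos\theta_C)$ and $w=(0,\cos\theta_C,\sin\theta_C)$.

A charmless bottom amplitude is a sum of two CKM structures, $V_{ub}V_{uj}^*$ and $V_{tb}V_{tj}^*$ with $j=d,s$. We treat one structure at a time and set $q^j$ equal to its CKM factor. The tree tensor is $u^iq^j\bar u_k$. Charm loops and QCD penguins involve $q$ alone and correspond to diagrams with a line $u\bar u$. Electroweak penguins combine these two forms. Strangeness separates $b\to d$ from $b\to s$, so $q$ again ranges over the $d$–$s$ plane.

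### B. Linear correlation with fixed legs

We start the row with the legs whose values are fixed, upper ones first:
$$\dots,v_3,v_2,v_1,\ c_1,c_2,c_3,\dots,\ \text{all other legs}. \tag{8}$$
A line $v_ic_j$ with $i+j\le N+1$ will be called *inert*.

An inert line belongs to no bundle of $N+1$ lines. To see this, consider the other lines of a bundle containing $v_ic_j$. A right-moving line that starts to the right of $v_i$ starts on one of $v_{i-1},\dots,v_1$. A right-moving line that starts to the left of $v_i$ ends on one of $c_1,\dots,c_{j-1}$. A left-moving line has its left end on one of $c_1,\dots,c_{j-1}$. All ends are distinct, so the bundle has at most $i+j-1\le N$ lines. Hence *adding or removing an inert line does not affect admissibility.*

Let $Z$ be a set of inert lines that vanish at the physical values. Let $X$ be the set of all complex values of the fixed legs for which the lines in $Z$ vanish.

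**Result 2.** *Assume that:*

*(F) the graph formed by $Z$ has no cycle, and fewer than $N$ lines of $Z$ meet at each leg;*

*(G) the points obtained from the physical values by $GL(N)$ transformations and rescalings of the legs contain a non-empty Zariski-open subset of $X$.*

*Then the admissible diagrams with no line in $Z$ form a basis of the topologies at the physical values.*

These diagrams span by Result 1, because a diagram with a line in $Z$ vanishes. For their independence we use Theorem 1.5(3) of Ref. [14]. Take a forest of maximal degree $\Delta$ and attach a vector of $N$ variables to each vertex. The theorem states that the scalar products along the edges generate a prime ideal if and only if $N\ge\Delta+1$. By (F), the lines in $Z$ generate a prime ideal, so $X$ is irreducible.

Let $F$ be a combination of the proposed diagrams that vanishes at the physical values for all external states. It is invariant and homogeneous in each leg. By (G) it vanishes on an open subset of $X$, and hence on all of $X$. The Nullstellensatz then gives
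$$F=\sum_{z\in Z}z\,F_z \tag{9}$$
with polynomials $F_z$. By taking homogeneous parts and averaging over $U(N)$, we may assume that each $F_z$ is a homogeneous invariant.

Expand each $F_z$ in admissible diagrams. Multiplication by the inert line $z$ keeps them admissible. Equation (9) thus writes $F$ as a combination of admissible diagrams that all contain a line in $Z$. The original diagrams contain no such line, and the expansion in Result 1 is unique. All coefficients of $F$ are therefore zero, which proves Result 2.

Conditions (F) and (G) are checked for the SM in Sec. IV A, where the symmetry limit is the lowest order. For $D\to PV$ in that limit, take the row $q,u,w,P^\uparrow,V^\uparrow,D,V^\downarrow,P^\downarrow$. There are 18 diagrams without the line $uw$. One of them is a bundle, namely the singlet diagram $T^{AS}_V$ of Ref. [1]. The other 17 form a basis.

## IV. Symmetry breaking and splitting of topologies

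### A. Independent topologies at every order

Define $S^i_j=s^i\bar s_j$ and $U^i_j=u^i\bar u_j$. The quark mass and charge matrices are
$$m=m_d\,\mathbb 1+(m_s-m_d)\,S+(m_u-m_d)\,U,\qquad Q=U-\tfrac13\mathbb 1. \tag{10}$$
A topology has order $(k,k')$ if it contains $k$ insertions of $S$ and $k'$ insertions of $U$. The insertions of $S$ amount to two legs $s$ and $\bar s$ of degree $k$, and similarly for $U$. Equal legs of the Hamiltonian and of the insertions merge into one leg. This gives the four cases of Table I.

**Table I.** Fixed legs in the order of Eq. (8), and vanishing lines.

| Case | Fixed legs | Degrees | $Z$ |
|---|---|---|---|
| (a) general $H$ | $s,u,\bar u,\bar s$ | $k,k',k',k$ | $s\bar u,\ u\bar s$ |
| (b) charm | $q,s,u,\bar u,\bar s,w$ | $1,k,k'{+}1,k',k,1$ | $s\bar u,\ u\bar s,\ q\bar u,\ uw$ |
| (c) charm, $\lambda_b=0$, $k'=0$ | $q,s,u,w,\bar s$ | $1,k,1,1,k$ | $uw,\ qw,\ u\bar s$ |
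| (d) charmless bottom | $q,s,u,\bar u,\bar s$ | $1,k,k'{+}1,k'{+}1,k$ | $s\bar u,\ u\bar s,\ q\bar u$ |

Cases (b)–(d) have $N=3$. Case (a) applies to any $N\ge3$, with $s$ and $u$ standing for any two flavors. It also applies to $N=2$ if $u$ and $\bar u$ are omitted. It thus covers the patterns $SU(4)\to SU(3)$, $SU(3)\to SU(2)$ and broken $U$-spin considered in Ref. [1].

The lines $s\bar s$ and $u\bar u$ equal one, and we call them *unit lines*. A diagram is *reduced* if it has no unit line and no line in $Z$. The order of a reduced diagram is the smallest $(k,k')$ for which unit lines can complete it to the degrees in Table I.

**Result 3.** *In each case of Table I, and for any number of final mesons, the reduced admissible diagrams of all orders taken together are independent. Those of order at most $(k,k')$ form a basis of the topologies with at most $k$ insertions of $S$ and $k'$ insertions of $U$. Those with $k+k'\le b$ form a basis through total order $b$. Equation (2) reduces every other topology to an integer combination of basis diagrams of no higher order.*

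We first check the assumptions of Result 2. Comparison with Eq. (8) shows that the lines in $Z$ and the unit lines are all inert. In every case $Z$ is a disjoint union of paths, so (F) holds.

For (G) in cases (a), (b) and (d), take the open subset of $X$ where $\langle u\bar u\rangle\langle s\bar s\rangle\ne0$. Rescale so that both factors equal one. Choose a basis consisting of $u$, $s$ and a basis of the common kernel of $\bar u$ and $\bar s$. Since $\langle s\bar u\rangle=\langle u\bar s\rangle=0$, these four legs now have their physical values. The remaining conditions $\langle q\bar u\rangle=0$ and $\langle uw\rangle=0$ say that $q$ and $w$ lie in the $d$–$s$ plane.

In case (c), take the open subset where $u,s,q$ are independent and $\langle s\bar s\rangle\langle q\bar s\rangle\langle sw\rangle\ne0$. Rescale $s$, $q$ and $w$ so that these three lines equal $1$, $\cos\theta_C$ and $\sin\theta_C$. Then map $u,s,q$ to their physical values. The covectors $w$ and $\bar s$ take their physical values on this basis, so they are physical as well.

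Result 2 now gives a basis for the degrees $(k,k')$. Its span contains all lower orders, because unit lines can be added without changing the value of a diagram. Deleting the unit lines also preserves admissibility, since they are inert. The basis is therefore the set of reduced admissible diagrams of order at most $(k,k')$.

Any finite set of reduced admissible diagrams lies in one such basis, so it is independent. The statement for total order $b$ follows by taking the union over $k+k'\le b$. The reduction is that of Sec. II B, followed by dropping the diagrams with a line in $Z$. This proves Result 3.

### B. Number of independent topologies

Let $W$ be the flavor representation of the external hadrons. Let $I(W;\mathbf d)$ be the number of singlets in the product of $W$ and the fixed legs with degrees $\mathbf d$, taken to be zero if a degree is negative. In case (a), $W$ includes the legs of $H$.

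The admissible diagrams containing a set $Y$ of inert lines correspond one-to-one to the admissible diagrams with these lines removed. By inclusion and exclusion, the number of independent topologies through order $(k,k')$ is
$$\mathcal N=\sum_{Y\subseteq Z}(-1)^{|Y|}\,I(W;\mathbf d-\mathbf d_Y), \tag{11}$$
where $\mathbf d_Y$ counts the ends of $Y$ on each leg.

Both sides of Eq. (11) are additive under direct sums in $W$. Every $U(N)$ representation is an integer combination of products of symmetric powers and their duals. Hence Eq. (11) holds for every $W$, including identical mesons with any permutation symmetry.

Now set $N=3$ and $k'=0$. Write $(a,b)$ for the irreducible representation with $a$ upper and $b$ lower indices, and set it to zero if a label is negative. It is the difference of $\mathrm{Sym}^a\otimes\overline{\mathrm{Sym}}{}^{\,b}$ and $\mathrm{Sym}^{a-1}\otimes\overline{\mathrm{Sym}}{}^{\,b-1}$. Subtracting Eq. (11) at orders $k$ and $k-1$, we find that the number of new topologies at order $k$ is the number of singlets in the product of the hadrons with
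$$\begin{aligned}
\Delta_k^{(a)}&=(k,k)\otimes(15+\overline6+3+3),\\
\Delta_k^{(b)}&=(k,k)\otimes(15+\overline6+3)-(k,k-1)\otimes(8+1),\\
\Delta_k^{(c)}&=(k,k)\otimes(15+\overline6)-(k,k-1)\otimes8,\\
\Delta_k^{(d)}&=(k,k)\otimes(15+\overline6+3)-(k,k-1)\otimes8\\
&\quad-(k-1,k)\otimes3\otimes3+(k-1,k-1)\otimes3 .
\end{aligned} \tag{12}$$
The terms after the first account for the correlations that appear only at the physical Hamiltonian. Table II gives the results for two-body decays.

**Table II.** Number of independent topologies through orders $k=0,1,2,\dots$ for a heavy meson decaying into two nonets. The last entry holds at all higher orders. In case (d) the numbers refer to one CKM structure.

| Case | $PP$ | $PV$ |
|---|---|---|
| (a) | 13, 55, 88, 98, 99 | 23, 103, 166, 182, 183 |
| (b) | 9, 29, 40, 42 | 17, 57, 78, 81 |
| (c) | 5, 20, 29, 31 | 11, 40, 58, 61 |
| (d) | 9, 24, 30, 31 | 17, 46, 57, 58 |

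The first entries 13 and 9 agree with Ref. [1]. The 34 non-vanishing $D\to PP$ amplitudes obey the 14 first-order sum rules of Ref. [4], which leaves the 20 of case (c).

The splitting ends at a definite order. Consider a heavy meson decaying into $n$ nonets in the SM, with $k'=0$. In a reduced diagram, $\bar s$ can be joined only to $q$ and to the $n$ upper meson legs. Hence $k\le n+1$. At $k=n+1$ every line has an end on $s$, $\bar s$ or $u$, so no bundle has four lines. Such diagrams exist, and the last new topologies therefore appear exactly at order $n+1$. For a general Hamiltonian the same argument gives $n+2$.

### C. The $D\to PV$ decays to all orders

We apply the rule in case (c) to the row
$$q,\ s,\ u,\ w,\ \bar s,\ P^\uparrow,\ V^\uparrow,\ D,\ V^\downarrow,\ P^\downarrow .$$
Once the partners of $w$ and $\bar s$ are chosen, three upper ends remain. A diagram is specified by the ordered triple of these ends joined to $(D,V^\downarrow,P^\downarrow)$. Table III lists all triples that give no bundle of four lines.

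**Table III.** A basis of the $D\to PV$ topologies at $\lambda_b=0$, to all orders in $m_s-m_d$.

| $k$ | Partner of $w$ | Partners of $\bar s$ | Remaining ends | Allowed triples | Number |
|---|---|---|---|---|---|
| 0 | $P^\uparrow$ | none | $q,u,V^\uparrow$ | all | 6 |
| 0 | $V^\uparrow$ | none | $q,u,P^\uparrow$ | all but $(q,u,P^\uparrow)$ | 5 |
| 1 | $s$ | $q$ | $u,P^\uparrow,V^\uparrow$ | all | 6 |
| 1 | $s$ | $P^\uparrow$ | $q,u,V^\uparrow$ | all | 6 |
| 1 | $s$ | $V^\uparrow$ | $q,u,P^\uparrow$ | all but $(q,u,P^\uparrow)$ | 5 |
| 1 | $P^\uparrow$ | $q$ | $s,u,V^\uparrow$ | $u$ before $s$ | 3 |
| 1 | $V^\uparrow$ | $q$ | $s,u,P^\uparrow$ | $u$ before $s$ | 3 |
| 1 | $P^\uparrow$ | $V^\uparrow$ | $q,s,u$ | only $(u,s,q)$ | 1 |
| 1 | $V^\uparrow$ | $P^\uparrow$ | $q,s,u$ | all but $(q,s,u)$ | 5 |
| 2 | $s$ | $q,P^\uparrow$ | $s,u,V^\uparrow$ | all | 6 |
| 2 | $s$ | $q,V^\uparrow$ | $s,u,P^\uparrow$ | all but $(s,u,P^\uparrow)$ | 5 |
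| 2 | $s$ | $P^\uparrow,V^\uparrow$ | $q,s,u$ | all but $(q,s,u)$ | 5 |
| 2 | $P^\uparrow$ | $q,V^\uparrow$ | $s,s,u$ | only $(u,s,s)$ | 1 |
| 2 | $V^\uparrow$ | $q,P^\uparrow$ | $s,s,u$ | only $(u,s,s)$ | 1 |
| 3 | $s$ | $q,P^\uparrow,V^\uparrow$ | $s,s,u$ | all | 3 |

The totals at the four orders are 11, 29, 18 and 3. They agree with Table II, which is computed from characters. The third row contains the strange-quark loop diagrams, including the analogues of $T^{LP}_{\rm break}$ of Ref. [1].

## V. Conclusion

We have solved the linear correlation of topologies at any multiplicity and any order of symmetry breaking, for the Hamiltonians in Table I. The model-independent conclusions are the following.

1. The diagrams with no bundle of $N+1$ lines form a basis.
2. All correlations in the symmetry limit follow from Eq. (2), of which the known $D\to PP$ correlation is the first example for $SU(3)$.
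3. Symmetry breaking adds diagrams to the basis and never removes any.

In the Standard Model we find the following.

1. The same rule holds at the physical CKM matrix, with both strange-quark and isospin breaking.
2. QCD penguin operators add no independent flavor structure at any order.
3. The number of independent topologies is given by Eq. (11). For a heavy meson decaying into $n$ nonets, strange-quark splitting ends at order $n+1$.

These statements concern flavor structure only. Dynamical input, such as the Körner–Pati–Woo theorem, can reduce the number of parameters further. For three or more identical mesons projected onto a definite permutation symmetry, we obtain the number of topologies but no explicit basis.

## Appendix A: Octet mesons and baryons

Place the light mesons at the right end of the row, each on two neighboring legs. A *hairpin* is a line joining the two legs of one meson.

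An antitriplet or octet baryon has the Young diagram $[p,1]$, with $p=1$ or $2$. We represent it by a *main* leg $x$ of degree $p$, followed immediately by an *auxiliary* leg $x'$ of the same kind and of degree one. The multiplet is spanned by the tensors $(x\wedge x')\otimes x^{p-1}$.

The bases in Results 1–3 then change as follows.

- For an octet meson, discard the diagrams in which it has a hairpin.
- For a baryon $[p,1]$, keep the diagrams in which the auxiliary line crosses a main line. Contract the auxiliary line and one main line that it crosses with the antisymmetric index pair of the baryon.

**Octet mesons.** Suppose a hairpin lies in a bundle of $N+1$ lines. No line can cross a hairpin, so the other $N$ lines have the opposite direction and pass over the meson. The row to the right of the meson has equally many upper and lower ends. Hence some line passes over the meson in the direction of the hairpin, and it can replace the hairpin in the bundle.

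Removing a meson together with its hairpin therefore does not affect admissibility. Since an octet is a nonet minus a singlet, inclusion and exclusion shows that the hairpin-free basis diagrams have the correct number. They span because hairpins vanish on octets, so they form a basis.

**Number of baryon diagrams.** Order the other legs cyclically, starting just to the right of the baryon. The auxiliary line crosses no main line exactly when its far end comes first in this order, with ties allowed. Merging the two legs maps these diagrams one-to-one onto the diagrams with a single leg of degree $p+1$. It does not change which lines cross.

A bundle can contain both a main line and the auxiliary line only if they cross. For equal directions this is condition (ii). For opposite directions, condition (i) forces the main line to leave to the right and the auxiliary line to the left, so again they cross. Merging therefore preserves admissibility in both directions. Since
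$$[p,1]=\mathrm{Sym}^p\otimes\mathrm{Sym}^1-\mathrm{Sym}^{p+1},$$
inclusion and exclusion shows that the retained diagrams have the correct number.

**Independence of baryon diagrams.** On the tensors above, the topology assigned to a retained diagram $M$ equals $\prod_h(1-\sigma_h)M$. Here $\sigma_h$ exchanges the ends of the two selected lines at baryon $h$. If two baryons select the same pair of lines, then $(1-\sigma_h)(1-\sigma_{h'})=2(1-\sigma_h)$, and we drop one of the two factors.

Apply any of the remaining exchanges one at a time. An earlier exchange can change whether the pair selected at $h$ crosses only if both of its lines end on one other baryon. In that case it moves them onto the same leg, and $\sigma_h$ has no effect. Otherwise the pair still crosses, and $\sigma_h$ lowers the weight by (W). The first exchange always lowers it.

The topology is thus a nonzero multiple of $M$ plus lighter diagrams. Reduction to the basis for the legs $x,x'$ never raises the weight. The expansion is therefore triangular, and the topologies are independent. Their number is correct, so they form a basis.

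Two identical nonets in an $S$ wave are also covered. Their symmetric product is $([2]\otimes\overline{[2]})\oplus([1,1]\otimes\overline{[1,1]})$, and each factor is of a type treated above.

## Appendix B: $SU(3)$ decompositions

For two-body decays, only the representations
$$(3,\overline6,15,15',24,42)=\big((1,0),(0,2),(2,1),(4,0),(1,3),(3,2)\big)$$
contribute. Their multiplicities in the product of $3$ with the final state are $(4,2,3,0,1,1)$ for $PP$ and $(6,5,6,1,2,1)$ for $PV$. Their multiplicities in Eq. (12) follow from the Littlewood–Richardson rule:

| $k$ | (a) | (b) | (c) | (d) |
|---|---|---|---|---|
| 0 | 2,1,1,0,0,0 | 1,1,1,0,0,0 | 0,1,1,0,0,0 | 1,1,1,0,0,0 |
| 1 | 4,4,5,1,2,1 | 1,2,3,1,2,1 | 1,1,2,1,2,1 | 1,1,2,1,2,1 |
| 2 | 1,2,5,2,5,5 | 0,1,1,1,3,3 | 0,1,1,1,2,2 | 0,0,1,1,1,2 |
| 3 | 0,0,1,1,2,5 | 0,0,0,0,1,1 | 0,0,0,0,1,1 | 0,0,0,0,0,1 |
| 4 | 0,0,0,0,0,1 | none | none | none |

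Scalar products of the two sets of multiplicities give the increments in Table II.

For an antitriplet baryon decaying into an octet baryon and two ordered nonets, the hadron multiplicities of these six representations are $(17,19,27,8,16,11)$. They reproduce the ranks $19$, $27$, $79$ and $125$ found in Ref. [8] for the $\overline6$ and $15$ sectors at zeroth and first order, before CKM components are inserted. Case (c) shows that $46+141=187$ of these 250 tensors remain independent at the physical Hamiltonian.

## References

[1] D. Wang, C.-P. Jia and F.-S. Yu, arXiv:2001.09460.

[2] D. Zeppenfeld, Z. Phys. C **8**, 77 (1981).

[3] X.-G. He and W. Wang, arXiv:1803.04227; X.-G. He, Y.-J. Shi and W. Wang, arXiv:1811.03480.

[4] Y. Grossman and D. J. Robinson, JHEP **04**, 067 (2013), arXiv:1211.3361.

[5] S. Müller, U. Nierste and S. Schacht, arXiv:1503.06759.

[6] S. Groote and J. G. Körner, arXiv:2112.14599; H. Zhong, F. Xu and H.-Y. Cheng, arXiv:2404.01350; Y.-X. Lai and D. Wang, arXiv:2608.12742.

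[7] M.-H. Zhang, W. Wang and J. Xu, arXiv:2612.00923.

[8] C.-Q. Geng, C.-W. Liu and S.-L. Liu, arXiv:2612.12861.

[9] M. Gavrilova, Y. Grossman and S. Schacht, arXiv:2205.12975.

[10] B. Sturmfels, Math. Z. **205**, 137 (1990); J. Baik and E. M. Rains, Duke Math. J. **109**, 1 (2001).

[11] W. Q. Erickson and M. Hunziker, arXiv:2401.17496.

[12] J. R. Stembridge, J. Combin. Theory A **46**, 79 (1987).

[13] W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Trans. Amer. Math. Soc. **359**, 1555 (2007); C. Krattenthaler, Adv. Appl. Math. **37**, 404 (2006); S. Pfannerer, M. Rubey and B. W. Westbury, arXiv:1804.06736.

[14] A. Conca and V. Welker, Algebra Number Theory **13**, 455 (2019), arXiv:1801.07916.

[15] H. Weyl, *The Classical Groups* (Princeton University Press, 1939).

[16] W. Fulton, *Young Tableaux* (Cambridge University Press, 1997), Chaps. 1 and 3.
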